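\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ip}[2]{\langle#1|#2\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Qi}{Q_{\mathrm{ind}}}
\newcommand{\Qs}{Q_{\mathrm{sep}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Query-optimal exact quantum search for the intersection of multiple sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grover's algorithm can be tuned to succeed with certainty when the number of solutions is known. Mao, Zhang and Li used this fact to find one of the $r$ elements common to $k$ subsets of an $N$-element space. Their algorithm computes and erases all $k$ membership bits in every iteration, and makes about $\frac{\pi}{2}k\sqrt{N/r}$ oracle calls. We give an exact algorithm that instead attaches a certificate of failure to each non-target and reuses it over many steps. In the standard query model, where the index of the set may be in superposition, we prove that the exact query complexity is $\Theta(k+\sqrt{kN/r})$ for all parameters, and $(\frac{\pi}{4}+o(1))\sqrt{kN/r}$ when $k=o(N/r)$. The circuit uses $\lceil\log_2k\rceil+1$ auxiliary qubits in place of $2k-2$. With the $k$ separate oracles of Mao, Zhang and Li, we lower the leading term by a factor greater than $\sqrt2$ for every $k\geqslant2$. For two sets the factor is $2$, which is optimal.
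\end{abstract}

\section{Introduction}

Grover's algorithm finds one of $r$ targets among $N$ elements with about $\frac{\pi}{4}\sqrt{N/r}$ oracle calls~\cite{grover}, and the constant cannot be improved~\cite{zalka,dh}. It fails with a small probability. When $r$ is known, the failure can be removed by lowering the initial success amplitude~\cite{bhmt} or by adjusting the phases of the two reflections~\cite{hoyer,long}.

Often the targets are the elements that satisfy $k$ constraints, and only the individual constraints can be tested. Mao, Zhang and Li~\cite{mzl} solved this problem exactly by building an oracle for the intersection and applying Long's phase matching. Each of their iterations costs $2k$ calls. Phase kickback, as in Tulsi's three-call oracle for two sets~\cite{tulsi}, reduces this only to $2k-1$. Faster algorithms are known, but they are not exact. Tulsi~\cite{tulsi}, for two sets, and Dong, Li and Ma~\cite{dlm}, for several, need about $\frac{\pi}{4}\sqrt{N/r}$ calls in total when the sets are small. For arbitrary sets, the robust search of H{\o}yer, Mosca and de Wolf~\cite{hmw} takes $O(\sqrt{kN/r})$ queries with bounded error. Checking its answer and repeating removes the error, but then only the expected cost is bounded.

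Exactness is a real obstacle here, because an exact test of a single candidate needs $k$ queries. Pednekar and Podder recently showed that exact query costs need not multiply under composition (see the account in~\cite{ckmps}). Chiruvella et al.~\cite{ckmps} then proved
\[
Q_E(f\circ g)=O\bigl(k\deg f+Q_E(f)\,Q_{1/(4\deg f)}(g)\bigr)
\]
for total Boolean functions $f$ and $g$, where $g$ has $k$ inputs, and $Q_E$ and $Q_\eta$ denote query complexity with no error and with error $\eta$. This does not cover search under a promise. Moreover, the first term charges $k$ queries per unit of outer degree, and bounded polynomials for search have degree $\Omega(\sqrt{N/r})$~\cite{bbcmw}, so an analogous bound would save nothing.

In this work, we determine the exact query complexity of intersection search. In the standard query model it is $\Theta(k+\sqrt{kN/r})$, so the cost of an exact test is added to the bounded-error cost instead of multiplying it. For $k=o(N/r)$ we also find the leading constant, which is $\pi/4$ even if a vanishing error is allowed. With the separate oracles of~\cite{mzl}, we replace the factor $2k$ by $k\sqrt{2-2^{1-\lceil k/2\rceil}}$ and show that it cannot go below $k$. The only promise used is the value of $r$, as in~\cite{mzl}.

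The method builds on the idea of a catalyst, a state that assists a query algorithm and is returned unchanged, due to Belovs and Yolcu~\cite{by} and Belovs, Jeffery and Yolcu~\cite{bjy}. In their general conversion to an algorithm the catalyst is never prepared, and this causes an error. We prepare it exactly, and use the knowledge of $r$ to keep every amplitude known. Our certificates come from two familiar devices: a failed constraint as the witness for AND, as in adversary-based algorithms~\cite{reichardt}, and random parities as tests for OR~\cite{razborov}.

Sec.~\ref{sec:2} recalls amplitude amplification and fixes the problem. Sec.~\ref{sec:3} gives the algorithm and proves that it is exact, and Sec.~\ref{sec:4} proves the lower bounds. Sec.~\ref{sec:5} contains the circuits and some explicit query counts. We conclude in Sec.~\ref{sec:6}.

\section{Preliminaries}\label{sec:2}

\subsection{Amplitude amplification}

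Let $W$ be a unitary with $W\ket0=\sin\delta\ket G+\cos\delta\ket B$, where $\ket G$ and $\ket B$ are orthonormal. Let $F$ be a unitary with $F\ket G=-\ket G$ and $F\ket B=\ket B$. Then~\cite{bhmt}
\begin{equation}\label{eq:aa}
\bigl[W(2\ket0\bra0-I)W^\dagger F\bigr]^LW\ket0
=\sin\bigl((2L+1)\delta\bigr)\ket G+\cos\bigl((2L+1)\delta\bigr)\ket B .
\end{equation}
For $\delta=\pi/(4L+2)$ the result is exactly $\ket G$. The circuit uses $W$ or $W^\dagger$ a total of $2L+1$ times, and $F$ a total of $L$ times.

\subsection{Exact search with a global oracle}

Write $\ket\psi=N^{-1/2}\sum_x\ket x$ and $\sin\beta=\sqrt{r/N}$. The algorithm of~\cite{mzl} starts from $\ket\psi$ and runs
\[
L_{\min}=\left\lfloor\frac{\pi/2+\beta}{2\beta}\right\rfloor
\]
phase-matched iterations. Each iteration writes the $k$ membership bits into auxiliary qubits, applies a phase controlled by their conjunction, and erases them. This takes $2kL_{\min}$ calls and $2k-2$ auxiliary qubits. The final state is the uniform superposition $\ket T$ of the targets.

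\subsection{Problem statement}

Let $\cA_0,\dots,\cA_{k-1}$ be subsets of a set $\cS$ of size $N$, with $k\geqslant2$ and with membership functions $f_0,\dots,f_{k-1}$. The size $r$ of $\cA=\bigcap_i\cA_i$ is known, and $0<r<N$. An algorithm is \emph{exact} if it outputs an element of $\cA$ with probability one on every such instance. Gates that do not depend on the sets are free. We count oracle calls in the worst case, in two models.

\emph{Separate access.} The circuit contains controlled copies of the oracles $O_i\ket x=(-1)^{f_i(x)}\ket x$, at positions fixed in advance. This is the model of~\cite{mzl}.

\emph{Indexed access.} The circuit contains copies of the single oracle
\[
O\ket{x,i,c}=(-1)^{cf_i(x)}\ket{x,i,c},\qquad c\in\{0,1\}.
\]
This is the standard query model~\cite{bbcmw} for the $N\times k$ membership table, and the one used in~\cite{hmw,ckmps}. It is appropriate when a constraint can be looked up or generated from its index.

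Let $\Qs$ and $\Qi$ be the least total numbers of calls made by an exact algorithm in these models. One call to $O$ can be built from $k$ separate calls, so $\Qi\leqslant\Qs\leqslant k\Qi$. We treat both models by a single construction.

\section{Exact intersection search with reusable certificates}\label{sec:3}

\subsection{Tests and certificates}

We add an auxiliary register. Some of its basis states are called \emph{tests}, and one further basis state $\ket\bot$ is called the \emph{reservoir}. The tests form one or two \emph{blocks}. Every element passes or fails each test, and the elements of $\cA$ pass all of them. For a block $b$, the operator $F_b$ multiplies $\ket{x,\tau}$ by $-1$ if $\tau$ is a test in that block and $x$ passes it. It fixes all other basis states.

Let $\ket u$ be the uniform superposition of all tests. To each $x\notin\cA$ we assign a \emph{certificate} $\ket{v_x}$. This is a real unit vector supported on tests that $x$ fails, such that
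\begin{equation}\label{eq:overlap}
\ip u{v_x}=\rho\qquad\text{for all }x\notin\cA,
\end{equation}
with a known constant $\rho$. For $x\in\cA$ we put $\ket{v_x}=\ket{y_0}$, a fixed real unit vector in the span of the tests. A circuit $C$ prepares the certificates from a fixed state $\ket\sigma$ orthogonal to $\ket\bot$:
\[
C\ket{x,\sigma}=\ket{x,v_x},\qquad C\ket{x,\bot}=\ket{x,\bot}.
\]
We make the following choices. The circuits for $F_b$ and $C$ are given in Sec.~\ref{sec:circuits}.

\medskip\noindent\emph{Indexed access.} There is one block of $k$ tests, and $x$ passes test $i$ if $x\in\cA_i$. The certificate of $x\notin\cA$ is the first test that it fails, and $\ket{y_0}$ is test $k-1$. Thus
\[
\rho=\sqrt p,\qquad\text{where } p=1/k .
\]
The operator $F_0$ costs one query, and $C$ costs $q_C=k-1$ queries.

\medskip\noindent\emph{Separate access.} Let $d=\lceil k/2\rceil$. If $k$ is odd, add the set $\cA_k=\cS$, which needs no oracle. For $b\in\{0,1\}$ put
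\[
e_b(x)=\bigl(1-f_{bd}(x),\dots,1-f_{bd+d-1}(x)\bigr)\in\{0,1\}^d .
\]
Block $b$ has a test $(b,s)$ for every nonzero $s\in\{0,1\}^d$, and $x$ fails this test if $s\cdot e_b(x)$ is odd. For $x\notin\cA$, take the first $b$ with $e_b(x)\neq0$. Then $x$ fails exactly $2^{d-1}$ tests of that block, and $\ket{v_x}$ is their uniform superposition. Let $\ket{u_b}$ be the uniform superposition of block $b$, and take $\ket{y_0}=\ket{u_0}$. Since $\ket u=(\ket{u_0}+\ket{u_1})/\sqrt2$,
\[
\rho=\sqrt{p/2},\qquad\text{where } p=\frac{2^{d-1}}{2^d-1}.
\]
The operators $F_0$ and $F_1$ together call each oracle once, and $C$ calls each oracle $q_C=2$ times.

\subsection{The search operator and the matching condition}

Fix a number $g>0$, to be chosen below. Call a real vector $y$ in the span of the tests \emph{admissible} if $g^2(N-r+r\|y\|^2)\leqslant1$. For such a vector, define
\begin{align}
\lambda(y)&=\sqrt{1-g^2(N-r+r\|y\|^2)},\nonumber\\
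\ket{\Psi(y)}&=g\sum_{x\notin\cA}\ket{x,v_x}+g\sum_{x\in\cA}\ket{x,y}+\lambda(y)\ket{\psi,\bot}.\label{eq:Psi}
\end{align}
This is a unit vector. We will lengthen $y$ at the expense of the reservoir, while the first sum stays fixed.

To do so we use the following diffusion operator. Put
\begin{equation}\label{eq:yprime}
a=\ip uy,\qquad y'=y+2(\rho-a)u,\qquad
\mu_\pm=g\Bigl(\rho\sqrt N\pm\frac{(a-\rho)r}{\sqrt N}\Bigr),
\end{equation}
and suppose that $y'$ is also admissible. The operator $D_y$ acts as follows.
\begin{itemize}
\item On the plane spanned by $\ket{\psi,u}$ and $\ket{\psi,\bot}$, it is a rotation that takes the coordinates $(\mu_+,\lambda(y))$ to $(\mu_-,\lambda(y'))$. Lemma~\ref{lem:moves} shows that such a rotation exists.
\item On the vectors $\ket{\chi,u}$ with $\ip\psi\chi=0$, it is $-I$.
\item On the orthogonal complement of these two subspaces, it is $I$.
\end{itemize}
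It depends on $N,r,g,\rho$ and $y$, but not on the sets.

A \emph{sweep} goes through the blocks in order. For each block it applies $F_b$ and then $D_y$, where $y$ is the vector describing the state at that moment. These vectors are known in advance. We will see that after $t$ sweeps the vector $y_t$ satisfies
\begin{equation}\label{eq:growth}
\|y_t\|^2=
\begin{cases}
1+4t(t+1)/k&\text{(indexed access)},\\
(1+2t\sqrt p)^2&\text{(separate access)}.
\end{cases}
\end{equation}

Choose integers $L\geqslant1$ and $m\geqslant0$, and the number $g$, according to the \emph{matching condition}
\begin{equation}\label{eq:match}
\delta=\frac{\pi}{4L+2},\qquad
\|y_m\|\geqslant\frac{\tan\delta}{\tan\beta},\qquad
g=\frac{\sin\delta}{\sqrt r\,\|y_m\|}.
\end{equation}
Let $W$ be the circuit that prepares $\ket\psi\otimes\bigl(g\sqrt N\ket\sigma+\lambda(y_0)\ket\bot\bigr)$ from $\ket0$, applies $C$, and performs $m$ sweeps. Let $F=\prod_bF_b$. The algorithm applies $W$ to $\ket0$, then applies the search operator
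\[
W(2\ket0\bra0-I)W^\dagger F
\]
$L$ times, and measures the data register.

\begin{theorem}\label{thm:upper}
Under condition~\eqref{eq:match}, the data register ends exactly in the state $\ket T$. The number of indexed queries, or with separate access the number of calls to each oracle, is
\begin{equation}\label{eq:count}
q=(2L+1)(q_C+m)+L .
\end{equation}
The parameters can be chosen so that
\begin{equation}\label{eq:bound}
q\leqslant\Lambda+2\Lambda^{1/3}h^{2/3}+3h,\qquad\text{where}\quad
\Lambda=\frac\pi4\sqrt{\frac{N-r}{p\,r}},\quad h=q_C+\frac32 .
\end{equation}
Here $1/p=k$ and $h=k+\frac12$ for indexed access, while $1/p=2-2^{1-\lceil k/2\rceil}$ and $h=\frac72$ for separate access.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:upper}}

We first show that both kinds of step preserve the form~\eqref{eq:Psi}. Let $Z_b$ be the operator that negates the tests of block $b$ and fixes the others.

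\begin{lemma}\label{lem:moves}
Let $y$ be admissible. Then $F_b\ket{\Psi(y)}=\ket{\Psi(Z_by)}$. If the vector $y'$ in~\eqref{eq:yprime} is admissible, then $D_y$ exists and $D_y\ket{\Psi(y)}=\ket{\Psi(y')}$.
\end{lemma}

\begin{proof}
A certificate is supported on failed tests, so $F_b$ fixes $\ket{x,v_x}$ for $x\notin\cA$. It also fixes $\ket{\psi,\bot}$. A target passes every test, so $F_b\ket{x,y}=\ket{x,Z_by}$ for $x\in\cA$. Since $\|Z_by\|=\|y\|$, the first claim follows.

For the second claim, write $\sum_{x\in\cA}\ket x=\frac r{\sqrt N}\ket\psi+\ket\chi$, where $\ip\psi\chi=0$. By~\eqref{eq:overlap}, the data vector that multiplies $\ket u$ in $\ket{\Psi(y)}$ is
\[
g\rho\sum_{x\notin\cA}\ket x+ga\sum_{x\in\cA}\ket x
=g\rho\sqrt N\ket\psi+g(a-\rho)\sum_{x\in\cA}\ket x
=\mu_+\ket\psi+g(a-\rho)\ket\chi .
\]
Replacing $y$ by $y'$ changes the sign of $a-\rho$, and leaves the part of $y$ orthogonal to $u$ unchanged. Hence
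\begin{align*}
\ket{\Psi(y)}&=\mu_+\ket{\psi,u}+\lambda(y)\ket{\psi,\bot}+g(a-\rho)\ket{\chi,u}+\ket\zeta,\\
\ket{\Psi(y')}&=\mu_-\ket{\psi,u}+\lambda(y')\ket{\psi,\bot}-g(a-\rho)\ket{\chi,u}+\ket\zeta,
\end{align*}
with the same vector $\ket\zeta$, whose auxiliary part is orthogonal to $\ket u$ and $\ket\bot$. The four terms in each line are orthogonal, and both states have norm one. Therefore
\[
\mu_+^2+\lambda(y)^2=\mu_-^2+\lambda(y')^2,
\]
so the required rotation exists. By its definition, $D_y$ maps the first line to the second.
\end{proof}

\noindent\emph{The effect of a sweep.} With indexed access $Z_0y=-y$, so Lemma~\ref{lem:moves} gives
\[
y_{t+1}=-y_t+2\bigl(\rho+\ip u{y_t}\bigr)u .
\]
The component along $u$ starts at $\rho$ and grows by $2\rho$ in each sweep. The orthogonal part has squared norm $1-\rho^2$ and only changes sign. Hence $\|y_t\|^2=1-\rho^2+(2t+1)^2\rho^2$, which is the first case of~\eqref{eq:growth}.

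With separate access, write $(\alpha_0,\alpha_1)$ for $\alpha_0u_0+\alpha_1u_1$. The map $y\mapsto y'$ adds $\sqrt p-\alpha_0-\alpha_1$ to both coordinates. For $\alpha>0$, a sweep therefore acts as
\[
(\alpha,0)\xrightarrow{F_0}(-\alpha,0)
\xrightarrow{D}(\sqrt p,\ \alpha+\sqrt p)
\xrightarrow{F_1}(\sqrt p,\ -\alpha-\sqrt p)
\xrightarrow{D}(\alpha+2\sqrt p,\ 0).
\]
Thus $y_t=(1+2t\sqrt p)u_0$, which is the second case of~\eqref{eq:growth}.

In both cases no step decreases $\|y\|$. So all the vectors that occur are admissible as soon as $y_m$ is. By~\eqref{eq:match},
\[
1-g^2\bigl(N-r+r\|y_m\|^2\bigr)=\cos^2\delta-\frac{\sin^2\delta}{\|y_m\|^2\tan^2\beta}\geqslant0,
\]
so $y_m$ is admissible.

\medskip\noindent\emph{Exactness.} Since $\|y_0\|=1$, we have $g^2N+\lambda(y_0)^2=1$. The state prepared at the start of $W$ is thus normalized, and $C$ maps it to $\ket{\Psi(y_0)}$. Consequently
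\[
W\ket0=\ket{\Psi(y_m)}=\sin\delta\ket G+\cos\delta\ket B,
\qquad \ket G=\ket T\otimes\frac{\ket{y_m}}{\|y_m\|},
\]
where $\cos\delta\ket B$ is the sum of the first and third terms of~\eqref{eq:Psi}. The operator $F$ negates $\ket G$ and fixes $\ket B$. By~\eqref{eq:aa}, the final state is $\ket G$. Each use of $W$ or $W^\dagger$ costs $q_C+m$, and each use of $F$ costs one. This gives~\eqref{eq:count}.

\medskip\noindent\emph{Choice of parameters.} Put $\ell=2L+1\geqslant3$, so that $\delta=\pi/(2\ell)\leqslant\pi/6$. In both cases of~\eqref{eq:growth} we have $\|y_m\|\geqslant2m\sqrt p$. Condition~\eqref{eq:match} therefore holds for
\[
m=\left\lceil\frac{\tan\delta}{2\sqrt p\,\tan\beta}\right\rceil
=\left\lceil\frac{2\Lambda}\pi\tan\delta\right\rceil .
\]
The Taylor coefficients of the tangent are nonnegative, so $(\tan\delta/\delta-1)/\delta^2$ increases with $\delta$. At $\delta=\pi/6$ we have $\tan\delta/\delta-1=2\sqrt3/\pi-1<1/9$. It follows that $\tan\delta\leqslant\delta(1+\ell^{-2})$ for all $\ell\geqslant3$. Hence $\ell m\leqslant\ell+\Lambda(1+\ell^{-2})$, and
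\[
q\leqslant\Lambda+\Lambda\ell^{-2}+h\ell .
\]
Take for $\ell$ the least odd integer that is at least $\max\{3,(\Lambda/h)^{1/3}\}$. Then $\Lambda\ell^{-2}\leqslant\Lambda^{1/3}h^{2/3}$ and $h\ell\leqslant\Lambda^{1/3}h^{2/3}+3h$. This proves~\eqref{eq:bound}.\qed

\section{Optimality}\label{sec:4}

We prove two lower bounds. The first combines the usual hard instances for a two-level AND--OR tree~\cite{ambainis} with the method of following the angle between two computations~\cite{zalka,dh}. The second uses the polynomial method~\cite{bbcmw}. Both allow $k=1$, and we assume as usual that measurements are deferred to the end.

\begin{theorem}\label{thm:lower}
Let $M=\lfloor N/r\rfloor$. An algorithm with indexed access that makes $q$ queries and errs with probability at most $\eta$ on every instance satisfies
\begin{equation}\label{eq:lower}
q\geqslant\frac\pi4\sqrt k\,\Bigl[(1-\sqrt\eta)\sqrt M-1-\ln\bigl(1+\sqrt M\bigr)\Bigr].
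\end{equation}
If $\eta=0$, then also $q\geqslant k$.
\end{theorem}

\begin{proof}
Take an instance on $M$ elements with one target. Copy each element $r$ times, and add $N-rM$ elements that belong to no set. A query to the new instance costs one query to the old one. So it suffices to prove~\eqref{eq:lower} for $M$ elements and one target.

Put $\varepsilon=1/\sqrt M$ and $\omega=\varepsilon+\sqrt\eta$. We may assume $\omega<1$, since otherwise the right side of~\eqref{eq:lower} is negative. For $w\in\{0,\dots,k-1\}^M$, consider the table in which each $x$ belongs to every set except $\cA_{w_x}$. Let $\ket{\phi_t^w}$ be the state of the algorithm on this table after $t$ queries and the gates that follow them. Let $\ket{\phi_t^{w,z}}$ be the corresponding state when the element $z$ is added to $\cA_{w_z}$, which makes it the unique target. Form the unit vectors
\[
\ket{\Phi_t}=\frac1{\sqrt{Mk^M}}\bigoplus_{w,z}\ket{\phi^w_t},\qquad
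\ket{\Phi'_t}=\frac1{\sqrt{Mk^M}}\bigoplus_{w,z}\ket{\phi^{w,z}_t},
\]
and let $\kappa_t=\operatorname{Re}\ip{\Phi_t}{\Phi'_t}$. Then $\kappa_0=1$.

In the summand $(w,z)$, let $P$ project onto the states in which the queried element is $z$. Let $P'$ project onto those in which, in addition, the queried index is $w_z$ and $c=1$. The product of the two oracles is $I-2P'$, so
\[
\kappa_t-\kappa_{t+1}\leqslant2\,\|P'\Phi_t\|\,\|P'\Phi'_t\| .
\]
Since $\phi_t^w$ does not depend on $z$, we have $\|P'\Phi_t\|\leqslant\|P\Phi_t\|\leqslant\varepsilon$. Since $\phi_t^{w,z}$ does not depend on $w_z$, we have $\|P'\Phi'_t\|\leqslant\|P\Phi'_t\|/\sqrt k$. Finally, $\|\Phi'_t-\kappa_t\Phi_t\|^2=1-\kappa_t^2$, so $\|P\Phi'_t\|\leqslant\varepsilon+\sqrt{1-\kappa_t^2}$. Together these give
\begin{equation}\label{eq:step}
\kappa_t-\kappa_{t+1}\leqslant\frac{2\varepsilon}{\sqrt k}\Bigl(\varepsilon+\sqrt{1-\kappa_t^2}\Bigr).
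\end{equation}
Let $E$ project, in the summand $(w,z)$, onto the output $z$. Then $\|E\Phi_q\|\leqslant\varepsilon$ and $\|(I-E)\Phi'_q\|\leqslant\sqrt\eta$. Hence $\kappa_q\leqslant\omega$.

Now define
\[
J(\kappa)=\int_{\max\{\kappa,\omega\}}^1\frac{d\xi}{\varepsilon+\sqrt{1-\xi^2}} .
\]
The integrand increases on $[0,1]$, so~\eqref{eq:step} gives $J(\kappa_{t+1})-J(\kappa_t)\leqslant2\varepsilon/\sqrt k$. Sum over $t$ and substitute $\xi=\cos\theta$:
\begin{align*}
\frac{2\varepsilon q}{\sqrt k}\geqslant J(\omega)
&=\arccos\omega-\varepsilon\int_0^{\arccos\omega}\frac{d\theta}{\varepsilon+\sin\theta}\\
&\geqslant\frac\pi2(1-\omega)-\frac\pi2\,\varepsilon\ln\Bigl(1+\frac1\varepsilon\Bigr).
\end{align*}
The last step uses $\sin\theta\geqslant2\theta/\pi$ on $[0,\pi/2]$, once for each term. This is~\eqref{eq:lower}.

For the second claim, return to the original $N$ and $r$, and suppose that an exact algorithm makes $q<k$ queries. Run it on a table with $r+1$ common elements, and fix a possible output $x$. Let $z=x$ if $x$ is a common element, and otherwise let $z$ be any common element. Regard the $k$ membership bits of $z$ as variables. The amplitude of each final basis state with output $x$ is a multilinear polynomial of degree at most $q$ in these variables~\cite{bbcmw}. Unless all the variables equal $1$, the table is a valid instance with $x\notin\cA$, so the polynomial vanishes. It is therefore a multiple of the product of all $k$ variables. As $q<k$, it is zero. Thus every output has probability zero on our table, which is impossible.
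\end{proof}

\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}
\item[(i)] For all $k\geqslant2$ and $0<r<N$, we have $\Qi=\Theta\bigl(k+\sqrt{kN/r}\bigr)$. If $k=o(N/r)$, then
\[
\Qi=\Bigl(\frac\pi4+o(1)\Bigr)\sqrt{\frac{kN}r}.
\]
\item[(ii)] As $N/r\to\infty$, uniformly in $k\geqslant2$,
\[
1-o(1)\leqslant\frac{\Qs}{\frac\pi4k\sqrt{N/r}}\leqslant\sqrt{2-2^{1-\lceil k/2\rceil}}+o(1).
\]
In particular, $\Qs=(\frac\pi2+o(1))\sqrt{N/r}$ for two sets.
\end{enumerate}
\end{corollary}

\begin{proof}
The upper bounds follow from~\eqref{eq:bound}, whose right side is always $O(\Lambda+h)$, and is $(1+o(1))\Lambda$ when $h=o(\Lambda)$. The lower bound in (i) follows from~\eqref{eq:lower} when $M$ exceeds a suitable constant, and from $q\geqslant k$, which also covers bounded $M$. For (ii), fix $i$ and take every set other than $\cA_i$ to be $\cS$. The circuit becomes an exact search algorithm for one set, whose only queries are the calls to $O_i$. By~\eqref{eq:lower} with $k=1$, there are at least $(\frac\pi4-o(1))\sqrt{N/r}$ such calls. Now sum over $i$.
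\end{proof}

Since~\eqref{eq:lower} has the same leading term whenever $\eta\to0$, certainty costs nothing at leading order in the second part of (i). The bound also shows that the count $\frac\pi4\sqrt{N/r}$ of~\cite{tulsi,dlm} does not extend to arbitrary sets.

Ref.~\cite{mzl} assumes that the sets are distinct. Our algorithm does not need this. To impose it in the lower bounds, reserve $\lceil\log_2k\rceil$ elements whose memberships in $\cA_i$ spell $i$ in binary. None of them lies in $\cA_0$, so the bounds hold with $N$ reduced by $\lceil\log_2k\rceil$, provided that it still exceeds $r$.

\section{Quantum circuit implementation and query counts}\label{sec:5}

\subsection{Quantum circuit implementation}\label{sec:circuits}

Let $N=2^n$. Here a gate means a one-qubit gate with any number of controls, as in the diffusion circuit of~\cite{mzl}. In both models the auxiliary register consists of a label and a flag qubit $c$. All tests have $c=1$. We take $\ket\bot=\ket{0,0}$ and $\ket\sigma=\ket{0,1}$.

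\medskip\noindent\emph{Indexed access.} The label has $\lceil\log_2k\rceil$ qubits, and test $i$ is $\ket{i,1}$. Then $F_0=O$. For $0\leqslant j\leqslant k-2$, put
\[
\ket{\pm_j}=\frac{\ket{j,1}\pm\ket{j+1,1}}{\sqrt2},
\]
and let $V_j$ consist of three operations on the auxiliary register:
\begin{enumerate}
\item the two-level rotation $\ket{-_j}\mapsto\ket{j,1}$, $\ket{+_j}\mapsto\ket{j+1,1}$;
\item the exchange of $\ket{0,0}$ and $\ket{j,0}$;
\item a flip of $c$ whenever the label differs from $j$.
\end{enumerate}
Each takes $O(\log k)$ gates. The operator $V_j$ sends $\ket{-_j}$ to $\ket{j,1}$. It sends $\ket\bot$, $\ket{+_j}$ and all tests other than $j$ and $j+1$ to states with $c=0$. On the span of the tests and the reservoir, $C_j=V_j^\dagger OV_j$ therefore acts as
\[
I-2f_j(x)\ket{-_j}\bra{-_j}.
\]
That is, it exchanges tests $j$ and $j+1$ if $x\in\cA_j$, and does nothing otherwise.

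Let $C=C_{k-2}\cdots C_1C_0$. Starting from $\ket\sigma$, the label advances until it reaches the first set that does not contain $x$, and later factors do not move it. If $x$ lies in the first $k-1$ sets, the label ends at $k-1$. This is the first failed test if $x\notin\cA$, and it is $\ket{y_0}$ if $x\in\cA$. So $C$ is correct and uses $k-1$ queries. No other auxiliary qubits are needed.

\medskip\noindent\emph{Separate access.} The label is $(b,s)$, and there are $k$ work qubits, for a total of $k+d+2$ auxiliary qubits. To implement $F_b$, apply $-O_{bd+i}$ for each $0\leqslant i<d$, conditioned on $c=1$, on the block being $b$, and on $s_i=1$. One work qubit holds this condition during the call. The resulting phase is $(-1)^{s\cdot e_b(x)}$. A further sign on all tests of block $b$ gives $F_b$.

To implement $C$, first write the membership bits into the work qubits, using one controlled call and two Hadamard gates for each, as in~\cite{mzl}. The next step is conditioned on $c=1$ and on the stored bits. If the first zero is in position $bd+i$, set the block qubit to $b$, apply Hadamard gates to the bits of $s$ other than $s_i$, and set $s_i$ so that $s\cdot e_b(x)$ is odd. If there is no zero, prepare $\ket{u_0}$. Finally, erase the membership bits. This uses two calls to each oracle and $O(k^2)$ gates.

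\medskip\noindent\emph{The diffusion operator.} Let $U$ prepare the uniform superposition of the test labels when $c=1$, so that $U\ket\sigma=\ket u$ and $U\ket\bot=\ket\bot$. The number of gates in $U$ is linear in the length of the label. Indeed, a uniform superposition over an interval of integers can be prepared bit by bit, and the next bit is unbiased after all but at most two prefixes. Let $R_y$ be the rotation in the definition of $D_y$, regarded as a gate on $c$ with $\ket1$ as its first coordinate and $\ket0$ as its second. Then
\[
D_y=(H^{\otimes n}\otimes U)\;\Gamma_2\,\Gamma_1\;(H^{\otimes n}\otimes U^\dagger).
\]
Here $\Gamma_1$ applies the Pauli gate $Z$ to $c$ when the label is zero, and $\Gamma_2$ applies $R_yZ$ to $c$ when the label and the data register are both zero.

The complete indexed circuit thus has $\lceil\log_2k\rceil+1$ auxiliary qubits and $O(n+\log k)$ gates per query. With separate access, a sweep has $O(n+k)$ gates. As in Long's algorithm, exactness assumes that the prescribed rotations are available exactly.

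\subsection{Explicit query counts}

Table~\ref{tab:counts} evaluates the formulas above for $N=2^{20}$ and $r=1$, where $L_{\min}=804$. Each listed pair $(L,m)$ satisfies~\eqref{eq:match}, and its cost is given by~\eqref{eq:count}. The lower bounds come from~\eqref{eq:lower} and the proof of Corollary~\ref{cor:main}. No simulation is involved. For very small $N/r$, the cost of preparing certificates can outweigh the gain with separate access.

\begin{table}[htbp]
\centering
\begin{tabular}{r|r|crr|crr}
& &\multicolumn{3}{c|}{Separate access}&\multicolumn{3}{c}{Indexed access}\\
$k$&Ref.~\cite{mzl}&$(L,m)$&this work&lower bound&$(L,m)$&this work&lower bound\\\hline
2&3216&$(4,90)$&1664&1598&$(5,104)$&1160&1129\\
16&25728&$(4,127)$&18640&12784&$(3,467)$&3377&3193\\
256&411648&$(4,127)$&298240&204544&$(2,2662)$&14587&12769
\end{tabular}
\caption{Total oracle calls for exact intersection search with $N=2^{20}$ and $r=1$.}
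\label{tab:counts}
\end{table}

\section{Conclusion}\label{sec:6}

We have shown that exact intersection search does not require a full membership test in every step. With indexed access, its query complexity is $\Theta(k+\sqrt{kN/r})$, and the leading term is $\frac\pi4\sqrt{kN/r}$ when $k=o(N/r)$. With separate oracles, our algorithm has a smaller leading term than the global-oracle construction for every $k\geqslant2$, and that term is optimal for two sets. Two constants remain undetermined. For separate access with $k\geqslant3$, our bounds differ by a factor below $\sqrt2$. For indexed access with $k=\Omega(N/r)$, we have found only the order of growth.

\end{document}
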